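\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Radial cone restriction]{Radial cone restriction from the ordinary Hausdorff--Young and H\"older inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao proved the cone restriction conjecture for cylindrically symmetric functions in two ways: by a double dyadic decomposition, and by Lorentz space inequalities. We give a half-page proof that needs neither. It applies the ordinary Hausdorff--Young inequality once, applies H\"older's inequality once, and integrates. It covers all dimensions and all exponents, including the scale-invariant estimates on the whole cone, and it gives an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

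Let $n\ge2$. Identify the cone $\{(\tau,\xi)\in\R\times\R^n:\tau=|\xi|\}$ with $\R^n$ through $\xi$, and give it the measure $d\sigma=d\xi/|\xi|$. Cylindrically symmetric functions on the cone are then radial functions on $\R^n$. For $f\in L^1(d\sigma)$, and in particular for Schwartz $f$, put
\[
Ef(t,x)=(f\,d\sigma)^\vee(t,x)=\int_{\R^n}e^{i(x\cdot\xi+t|\xi|)}f(\xi)\,\frac{d\xi}{|\xi|}.
\]
For $0<p,q\le\infty$ write $1/p'=1-1/p$ and
\[
\gamma=\frac{n-1}{p'}-\frac{n+1}{q}.
\]

\begin{theorem}[Shao \cite{Shao}]\label{thm:shao}
Let $q>\frac{2n}{n-1}$. The estimate
\begin{equation}\label{eq:main}
\|Ef\|_{L^q(\R\times\R^n)}\le C_{n,p,q,S}\,\|f\|_{L^p(d\sigma)}
\end{equation}
holds for all radial $f\in L^1(d\sigma)$ supported in $S$ in each of the following cases:
\begin{enumerate}
\item[(i)] $S$ is compact and $\gamma\ge0$;
\item[(ii)] $S$ is the whole cone and $\gamma=0$;
\item[(iii)] $S$ is compact, $0\notin S$, and $\frac1p+\frac1q\le1$.
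\end{enumerate}
\end{theorem}

Case (i) is the full range of the cone restriction conjecture and is the main theorem of \cite{Shao}. Cases (ii) and (iii) are the supplements stated in the two remarks that follow it there. We prove all three in Section~\ref{sec:proof}. The necessity of the conditions is treated in Section~\ref{sec:nec}.

\subsection*{Previous proofs}
Shao gave two proofs. The first expands a Bessel function into main and error terms. It then proves three estimates on dyadic annuli: one near the origin, one for the main term and one for the error term. Finally it rescales these and sums over dyadic frequencies and dyadic radii by Schur's test.

The second proof adapts Nicola's argument \cite{Nicola} that restriction for the sphere implies restriction for the cone. It is the simplest earlier proof known to us. Besides the size of the Bessel function, it uses four facts about Lorentz spaces:
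\begin{itemize}
\item the refined Hausdorff--Young inequality $L^{q',q}\to L^q$;
\item an interchange of the norms $L^q$ and $L^{q',q}$, proved in \cite[\S2]{Nicola} by vector-valued real interpolation;
\item the embedding $L^{q',p}\subset L^{q',q}$;
\item H\"older's inequality in Lorentz spaces.
\end{itemize}

Miao, Zhang and Zheng \cite{MZZ} generalized the theorem to a modified restriction estimate for non-radial functions, using spherical harmonics and Bessel asymptotics. Without symmetry, the conjecture was proved for $n=2$ by Barcel\'o \cite{Barcelo}, for $n=3$ by Wolff \cite{Wolff}, and for $n=4$ by Ou and Wang \cite{OW}. A recent preprint of Chung \cite{Chung}, building on work of OpenAI on local smoothing, announces the full conjecture for the sphere, which by \cite{Nicola} implies the one for the cone. These results lie much deeper than Theorem~\ref{thm:shao}, and we use none of them.

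\subsection*{What is new}
Our contribution is a proof of Theorem~\ref{thm:shao} that uses no Lorentz spaces and no decomposition of the function, the kernel or space-time. It also gives the explicit constant \eqref{eq:const}. Apart from H\"older's inequality and Tonelli's theorem, the only result it quotes is the ordinary Hausdorff--Young inequality on the line \cite[Chapter V, \S1]{SW}: for $2\le q<\infty$ and $h\in L^1(\R)$,
\begin{equation}\label{eq:HY}
\int_\R\Big|\int_\R e^{its}h(s)\,ds\Big|^q\,dt\le2\pi\Big(\int_\R|h(s)|^{q'}\,ds\Big)^{q/q'}.
\end{equation}

The observation is that \eqref{eq:HY}, applied in time to the undecomposed operator, leaves exactly a convolution on the multiplicative group $(0,\infty)$. The conjectured exponents lie in the range of Young's convolution inequality, whose standard proof by H\"older's inequality we write out.

Following Hausdorff--Young by Young's inequality is a known device. We take it from Lieb's bound for ambiguity functions \cite{Lieb}, with dilations in place of translations. A weighted version, in logarithmic coordinates, handles one term of a Bessel expansion in recent work on biradial restriction to the sphere \cite[\S5]{KLOS}. Taking the Fourier transform in time first is common to \cite{Nicola} and to both proofs in \cite{Shao}, where Schur's test plays the part of Young's inequality in the dyadic argument.

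\section{The proof}\label{sec:proof}

Let $d\omega$ be surface measure on $\Sph$, and define $\phi$ by
$\phi(|x|)=\int_{\Sph}e^{ix\cdot\omega}\,d\omega$. We need only the textbook bound
\begin{equation}\label{eq:decay}
|\phi(r)|\le C_n(1+r)^{-(n-1)/2}.
\end{equation}
For completeness, here is its classical proof. The function $\phi(|x|)$ is real and bounded, and it is annihilated by $\Delta+1$. Hence $v(r)=r^{(n-1)/2}\phi(r)$ satisfies
\begin{equation}\label{eq:ode}
v''+v=c\,r^{-2}v,\qquad c=\tfrac14(n-1)(n-3).
\end{equation}
Thus $H=v^2+(v')^2$ obeys $|H'|=|2cr^{-2}vv'|\le|c|r^{-2}H$. It follows that $H(r)\le e^{|c|}H(1)$ for $r\ge1$, which gives \eqref{eq:decay}.

All three cases of Theorem~\ref{thm:shao} come from one inequality.

\begin{theorem}\label{thm:weighted}
Let $\frac{2n}{n-1}<q<\infty$ and $q'\le p\le q$. Every radial $f\in L^1(d\sigma)$ satisfies
\[
\|Ef\|_{L^q(\R\times\R^n)}\le C\,\big\||\xi|^\gamma f\big\|_{L^p(d\sigma)},
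\]
where
\begin{equation}\label{eq:const}
C=(2\pi)^{\frac1q}\,|\Sph|^{\frac1q-\frac1p}\Big(\int_0^\infty\big|s^{n/q}\phi(s)\big|^{p'}\,\frac{ds}{s}\Big)^{1/p'}<\infty.
\end{equation}
\end{theorem}

\begin{proof}
Write $f(\xi)=F(|\xi|)$ and $r=|x|>0$. In polar coordinates,
\begin{equation}\label{eq:polar}
Ef(t,x)=\int_0^\infty e^{its}F(s)\,s^{n-2}\phi(rs)\,ds.
\end{equation}
Let $\|\cdot\|_m$ denote the norm of $L^m\big((0,\infty),ds/s\big)$, and put
\[
a(s)=s^{n-1-\frac{n+1}{q}}|F(s)|,\qquad b(s)=s^{\frac nq}|\phi(s)|,\qquad b_r(s)=b(rs).
\]
Then $|\Sph|^{1/p}\|a\|_p=\||\xi|^\gamma f\|_{L^p(d\sigma)}$, which we may assume is finite. Since $0<\frac nq<\frac{n-1}2$, the bound \eqref{eq:decay} shows that $b$ decays like a power at both $0$ and $\infty$. So $\|b_r\|_{p'}=\|b\|_{p'}<\infty$.

\smallskip
\emph{Step 1: Hausdorff--Young.} We have $r^{n/q}|F(s)s^{n-2}\phi(rs)|=a(s)b_r(s)s^{-1/q'}$. Hence \eqref{eq:HY} and \eqref{eq:polar} give
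\[
r^n\int_\R|Ef(t,x)|^q\,dt\le2\pi\,\|a\,b_r\|_{q'}^q.
\]

\emph{Step 2: H\"older.} Write
\[
a\,b_r=\big(a^p\big)^{\frac1p-\frac1q}\,\big(b_r^{p'}\big)^{\frac1{p'}-\frac1q}\,\big(a^pb_r^{p'}\big)^{\frac1q}.
\]
The three outer exponents are nonnegative because $p,p'\le q$, and their sum is $1/q'$. (A factor with exponent zero is omitted.) By H\"older's inequality,
\[
\|a\,b_r\|_{q'}^q\le\|a\|_p^{q-p}\,\|b\|_{p'}^{q-p'}\int_0^\infty a(s)^p\,b(rs)^{p'}\,\frac{ds}s.
\]

\emph{Step 3: integration.} Integrate against $dr/r$. By Tonelli's theorem and the dilation invariance of $dr/r$, the last integral becomes $\|a\|_p^p\|b\|_{p'}^{p'}$. Since $dx=|\Sph|\,r^n\,dr/r$ on radial functions, we obtain
\[
\|Ef\|_{L^q(\R\times\R^n)}^q\le2\pi\,|\Sph|\,\|a\|_p^q\,\|b\|_{p'}^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shao}]
The condition $\gamma\ge0$ implies $1/p'\ge1/q$, so $p\ge q'\ge1$ in all three cases. If $q=\infty$, the bound $|Ef|\le\|f\|_{L^1(d\sigma)}$ suffices, because $p=1$ in (ii) and $\sigma(S)<\infty$ in (i) and (iii).

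Let $q<\infty$. Note that $p\ge q$ implies $\gamma\ge n-1-\frac{2n}q>0$. In case (ii) we therefore have $p<q$, and Theorem~\ref{thm:weighted} is exactly \eqref{eq:main}. In cases (i) and (iii) the weight $|\xi|^\gamma$ is bounded on $S$, so Theorem~\ref{thm:weighted} gives \eqref{eq:main} for every admissible $p\le q$, including $p=q$. The case $p>q$ follows from the case $p=q$, since $\sigma(S)<\infty$.
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

The ``only if'' half of the conjecture is classical for general functions and is not reproved in \cite{Shao}. Within the radial class it depends on $S$: case (iii) shows that $\gamma\ge0$ is not needed when $S$ avoids the vertex. The following standard tests show that the ranges in (i) and (ii) cannot be enlarged, even for radial functions. Nothing in Section~\ref{sec:proof} depends on them.

\begin{proposition}
Suppose that $S$ contains an annulus $\{\alpha<|\xi|<\beta\}$ with $0<\alpha<\beta$, and that \eqref{eq:main} holds for all radial Schwartz functions supported in $S$. Then $q>\frac{2n}{n-1}$. If $S$ contains a neighbourhood of the vertex, then $\gamma\ge0$. If $S$ is the whole cone, then $\gamma=0$.
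\end{proposition}

\begin{proof}
We first recall how \eqref{eq:ode} gives the leading behaviour of $v$; this standard argument also appears in \cite[\S2]{Chung}. The function $z=e^{-ir}(v-iv')$ has derivative $-ice^{-ir}r^{-2}v$, which is integrable on $[1,\infty)$. So $z$ has a limit $A$ at infinity. For $r\ge1$ we have $|z(r)|^2=H(r)\ge e^{-|c|}H(1)$, and $H(1)>0$ because $v(1)=\int_{\Sph}\cos\omega_1\,d\omega>0$. Hence $A\ne0$ and
\[
v(r)=\operatorname{Re}(Ae^{ir})+o(1)\qquad(r\to\infty).
\]

Fix a nonzero $F\ge0$ in $C_c^\infty(\alpha,\beta)$ and let $f(\xi)=F(|\xi|)$. For each $y\in\R$, \eqref{eq:polar} and the Riemann--Lebesgue lemma give, as $r=|x|\to\infty$,
\begin{align*}
r^{\frac{n-1}2}Ef(y-r,x)&=\int_\alpha^\beta e^{i(y-r)s}F(s)s^{\frac{n-3}2}v(rs)\,ds\\
&\longrightarrow\frac A2\int_\alpha^\beta e^{iys}F(s)s^{\frac{n-3}2}\,ds.
\end{align*}
The limit is continuous in $y$ and nonzero at $y=0$. If $q<\infty$, Fatou's lemma yields $\delta>0$ such that $\int_\R|Ef(t,x)|^q\,dt\ge\delta|x|^{-(n-1)q/2}$ for all large $|x|$. So $Ef\in L^q$ forces $(n-1)q/2>n$.

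Finally, let $f_\lambda(\xi)=f(\xi/\lambda)$. Then $Ef_\lambda(t,x)=\lambda^{n-1}Ef(\lambda t,\lambda x)$, so
\[
\frac{\|Ef_\lambda\|_{L^q}}{\|f_\lambda\|_{L^p(d\sigma)}}=\lambda^\gamma\,\frac{\|Ef\|_{L^q}}{\|f\|_{L^p(d\sigma)}}.
\]
If $S$ contains a neighbourhood of the vertex, letting $\lambda\to0$ gives $\gamma\ge0$. On the whole cone we may also let $\lambda\to\infty$, which gives $\gamma\le0$.
\end{proof}

\section{Two remarks}

\subsection*{Why Lorentz spaces disappear}
The argument of Nicola and Shao integrates in $x$ before it applies H\"older's inequality in $s$. This replaces $\phi(rs)$ by a pure power of $s$. A pure power lies in no Lebesgue space of finite exponent on $(0,\infty)$, only in a weak one, and so Lorentz norms are needed throughout. We apply H\"older's inequality while $x$ is still fixed. The factor $b(rs)$ is then still present, and it lies in every $L^m(ds/s)$ with norm independent of $r$. This step uses radial symmetry, so we do not claim a new proof of Nicola's theorem for general functions.

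\subsection*{The size of the constant}
Take $n=3$, $p=2$, $q=4$. Then $\phi(s)=4\pi s^{-1}\sin s$ and $\int_0^\infty s^{-3/2}\sin^2s\,ds=\sqrt\pi$, so \eqref{eq:const} gives $C=\sqrt2\,(2\pi)^{5/4}$. In this normalization Foschi's sharp constant \cite{Foschi} is $(2\pi)^{5/4}$, attained by the radial function $e^{-|\xi|}$. In this case the proof loses only a factor $\sqrt2$.

\end{document}
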